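\documentclass[a4paper]{article}
\usepackage[a4paper,left=3cm,bottom=2.5cm,right=3cm,top=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Estimation of the invariant density for sequentially observed diffusion processes: how many observations are needed?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $d$-dimensional ergodic diffusion can be observed $n$ times in $[0,T]$, and each observation time may depend on the values already seen. We determine the minimax rate, over all such designs and all estimators, for the pointwise estimation of the invariant density on anisotropic H\"older classes. The upper and lower bounds match for all large $n$ and $T$, logarithmic factors included. The number of observations that is necessary and sufficient to reach the rate of the continuous record is of order $T\log^2T$ for $d=1$, $T\log T\log\log T$ for $d=2$, and $T$ for $d\ge3$. In contrast, every design fixed in advance needs at least $T^{1+\eta}$ observations, for some $\eta>0$. The optimal procedure is a weighted kernel estimator on a randomly refined grid. For $d\ge3$ it also gives the continuous-record rate for the drift at a point, with a bounded average sampling frequency.

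\medskip\noindent
Non-parametric estimation, ergodic diffusion, invariant density, sequential design, minimax rate, anisotropic smoothness, drift estimation.
\end{abstract}

\section{Introduction}
Let $X$ be the stationary solution of the $d$-dimensional equation
\begin{equation}\label{eq:model}
X_t=X_0+\int_0^t b(X_s)ds+\int_0^t a(X_s)dW_s,\qquad t\ge0,
\end{equation}
where $W$ is a Brownian motion and the coefficients $a$, $b$ are unknown. We want to estimate its invariant density $\pi$ at a point $x$ from at most $n$ observations in $[0,T]$. We ask how well this can be done when the statistician chooses the observation times.

When the whole path is recorded the answer is known. The mean squared error is of order $1/T$ for $d=1$ (Kutoyants \cite{Kut}). In higher dimension, Dalalyan and Reiss \cite{DR} and Strauch \cite{Strauch} found rates faster than those for independent data, and Amorino and Gloter \cite{AGcont} identified the minimax rate $\psi(T)$ on anisotropic H\"older classes.

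Our starting point is the work of Amorino and Gloter \cite{AG} on discrete data. They show that the kernel estimator on a regular grid attains $\psi(T)$ if the step is smaller than a negative power of $T$, so that $n$ is polynomially larger than $T$. With fewer observations, in what they call the intermediate regime, they obtain the slower rate of $n$ independent variables. They prove in \cite{AGmall} that this rate cannot be improved on a regular grid when $d=1$. These results leave open whether the loss comes from the number of observations or from the way they are placed.

We answer this question by optimizing over all \emph{sequential} designs, in which the next observation time is a function of the previous observations. Nothing is known of the path between two observations, so that hitting times, for instance, are not allowed. Let $\mathcal R(n,T)$ be the minimax mean squared error over all such designs and all estimators. Our main result is
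\begin{equation}\label{eq:main}
\mathcal R(n,T)\asymp
\begin{cases}
\dfrac1T+\dfrac{\log^2n}{n}&\text{for }d=1,\\[2mm]
\dfrac{\log T}{T}+\dfrac{\log^2n\,\log\log n}{n}&\text{for }d=2,\\[2mm]
\psi(n\wedge T)&\text{for }d\ge3.
\end{cases}
\end{equation}
For $d\ge3$ the intermediate regime therefore disappears: on average, one well-timed observation per unit of time gives the rate of the whole trajectory. For $d\le2$ only a logarithmic price remains, and \eqref{eq:main} gives its exact order. We also prove that every design fixed in advance is polynomially worse, and that for $d\ge3$ one design can serve all the points of a set of dimension smaller than $d-2$.

The phenomenon is not specific to $\pi$. At a fixed sampling step, estimating the coefficients is an ill-posed inverse problem (Gobet, Hoffmann and Reiss \cite{GHR}, Nickl \cite{Nickl}). We show that, for $d\ge3$, a sequential design with $n\asymp T$ estimates $b(x)$ at the continuous-record rate.

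Sampling schemes for density estimation have been tuned to the regularity of the paths by Blanke and Pumo \cite{BP}. The closest work on sequential designs is that of Javeed and Hooker \cite{JH}. They use the same observation protocol for a diffusion with one unknown parameter, and maximize the Fisher information by numerical dynamic programming. The protocol also appears in change-point detection \cite{BEG}, and adaptive evaluation is known to speed up the approximation of the Brownian minimum \cite{CHH}. To our knowledge, non-parametric minimax rates over sequential designs for \eqref{eq:model} have not been obtained before.

Our estimator combines classical devices. The time step shrinks with the distance to a target, as in the walk on spheres \cite{Muller,BB}. Refinement is decided by Russian roulette with weight windows \cite{BH}, and the observations receive Horvitz--Thompson weights \cite{HT}. The lower bounds use perturbations with a logarithmic profile, as in \cite{AGcont}, and write the score as a conditional expectation, as in \cite{Gobet,AGmall}. They need two new ingredients. One is a bound on the information in a single transition which holds for every starting point and every time step. The other, for $d=2$, shows that no design can take many long steps close to $x$. It is the source of the factor $\log\log n$.

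The paper is organized as follows. Section \ref{s:model} contains the assumptions, and Section \ref{s:cont} recalls the rates for continuous records and regular grids. In Section \ref{s:seq} we construct the estimator and state our results. The upper bounds are proved in Section \ref{s:upper} and the lower bounds in Section \ref{s:lower}. Three lemmas are proved in the appendix.

\section{Model Assumptions}\label{s:model}
We use the class of coefficients of \cite{AG}, in any dimension $d\ge1$. Put $\tilde a=aa^T$.

\medskip\noindent
\textbf{A1}: \textit{The maps $a:\R^d\to\R^{d\times d}$ and $b:\R^d\to\R^d$ are $\mathcal C^1$, with $|a|\le a_0$, $|b|\le b_0$, $|\partial_ia|\le a_1$, $|\partial_ib|\le b_1$ and $\tilde a\ge a_{\min}^2\mathbb I$, where $0<a_{\min}\le a_0$.}

\medskip\noindent
\textbf{A2}: \textit{We have $\langle y,b(y)\rangle\le-\tilde C|y|$ whenever $|y|\ge\tilde\rho$.}

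\begin{definition}
Let $0<\beta_1\le\dots\le\beta_d$ and $\mathcal L_1,\dots,\mathcal L_d>0$, and let $k_l$ be the largest integer strictly below $\beta_l$. We write $g\in\mathcal H_d(\beta,\mathcal L)$ if, for every $l$, every $0\le k\le k_l$ and every $t\in\R$,
$$\|\partial_l^kg\|_\infty\le\mathcal L_l,\qquad\|\partial_l^{k_l}g(\cdot+te_l)-\partial_l^{k_l}g\|_\infty\le\mathcal L_l|t|^{\beta_l-k_l}.$$
The class $\Sigma$ consists of the pairs $(a,b)$ which satisfy A1--A2 with given positive constants and whose invariant density belongs to $\mathcal H_d(\beta,\mathcal L)$.
\end{definition}

As noted in \cite{AGmall}, such a class can be empty, so lower bounds need a condition on the constants. We use the following one, for the lower bounds only.

\medskip\noindent
\textbf{A3}: \textit{We have $\tilde C<b_0$ and $\tilde\rho\ge\rho_0$. The threshold $\rho_0$, fixed in Section \ref{s:hyp}, depends on $x$ and on the other parameters of $\Sigma$.}

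\medskip
The constants $c,C>0$, and those implicit in $\lesssim$ and $\asymp$, may change from line to line. They depend on the parameters of the class, on $x$ and on the kernel chosen below, but never on $(a,b)$, $n$, $T$ or the design. We write $|B|$ for the volume of a set, $\bar t=t\wedge1$, $r_j=2^{-j}$ and $\mathcal K=x+[-1,1]^d$. The semigroup of $X$ is $P_t$ and its transition density is $p_t$. The next lemma collects known estimates, and is proved in the appendix.

\begin{lemma}\label{l:heat}
There are $\lambda,\kappa>0$ such that the following bounds hold uniformly under A1--A2, with $\gamma_t(y,z)=t^{-d/2}e^{-\lambda|y-z|^2/t}$ for $t\le1$ and $\gamma_t=1$ for $t>1$.
\begin{enumerate}
\item $p_t(y,z)\lesssim\gamma_t(y,z)$ and $\pi(x)\gtrsim1$.
\item $|P_tf(y)-\pi(f)|\lesssim e^{\kappa|y|-ct}\|f\|_\infty$ and $\|P_tf-\pi(f)\|_{L^2(\pi)}\lesssim e^{-ct}\|f\|_\infty$.
\item If $a=\mathbb I$, then $|\nabla_zp_t(y,z)|\lesssim\bar t^{-1/2}\gamma_t(y,z)$ and $\sup_{\mathcal K}|\nabla^kP_tf|\lesssim\bar t^{-k/2}e^{-ct}\|f\|_\infty$ for $k=1,2$.
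\end{enumerate}
\end{lemma}

\section{Continuous observations and regular grids}\label{s:cont}
Fix a bounded kernel $K$ supported in $[-1,1]$, with integral one and vanishing moments of orders $1,\dots,k_d$. For $h\in(0,1]^d$ put $\K_h(y)=\prod_lh_l^{-1}K(y_l/h_l)$. We will use the standard bias bound (see \cite{AG})
\begin{equation}\label{eq:bias}
|\K_h*g(x)-g(x)|\lesssim\sum_{l=1}^dh_l^{\beta_l},\qquad g\in\mathcal H_d(\beta,\mathcal L).
\end{equation}
With the best bandwidth, the estimator $T^{-1}\int_0^T\K_h(x-X_t)dt$ has mean squared error of order at most
$$\psi(T)=\begin{cases}
1/T&\text{for }d=1,\\
\log T/T&\text{for }d=2,\\
(\log T/T)^{\frac{2\bar\beta_3}{2\bar\beta_3+d-2}}&\text{for }d\ge3,\ \beta_2<\beta_3,\\
(1/T)^{\frac{2\bar\beta_3}{2\bar\beta_3+d-2}}&\text{for }d\ge3,\ \beta_2=\beta_3,
\end{cases}
\qquad\text{where }\frac{d-2}{\bar\beta_3}=\sum_{l\ge3}\frac1{\beta_l};$$
see \cite{Kut,AGcont}. On a regular grid, the bound obtained in \cite{AG,AGmall} is $\psi(T)+n^{-2\bar\beta/(2\bar\beta+d)}$, where $d/\bar\beta=\sum_l1/\beta_l$. For example, if $d=3$ and all $\beta_l=2$, then $\psi(T)=T^{-4/5}$, and the grid bound reaches this value when $n\gtrsim T^{7/5}$.

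\section{Discrete observations, sequential framework}\label{s:seq}
\begin{definition}
A \emph{sequential design} consists of a random element $U$ of known law, independent of $X$, and of finite times $0\le\tau_1<\dots<\tau_n$ such that each $\tau_i$ is a measurable function of $(U,X_{\tau_1},\dots,X_{\tau_{i-1}})$. It is \emph{predetermined} if the times depend on $U$ only. An estimator with horizon $T$ is a measurable function of $U$ and of the observations $X_{\tau_i}$ with $\tau_i\le T$. We set
$$\mathcal R(n,T)=\inf_{\text{design}}\ \inf_{\tilde\pi}\ \sup_{(a,b)\in\Sigma}\E[|\tilde\pi-\pi(x)|^2],$$
and we write $\mathcal R_0(n,T)$ when the first infimum is restricted to predetermined designs.
\end{definition}

\subsection{Construction of the estimator}\label{s:constr}
The construction depends on integers $1\le N\le T$ and $J\ge1$, a bandwidth $h\in[r_J,1]^d$, and a compact set $B\supset x+\prod_l[-h_l,h_l]$. It also uses numbers $A_j\ge1$ and $1\le\Gamma_0\le\dots\le\Gamma_J$ such that
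\begin{equation}\label{eq:cond}
\sum_{i<j}\Gamma_ie^{-\lambda A_i^2/2}\lesssim\Gamma_j,\qquad1\le j\le J.
\end{equation}
Put
$$\omega_j(y)=\Gamma_j\Big(1\vee\frac{\operatorname{dist}(y,B)}{A_jr_j}\Big)^{d+1}.$$
A \emph{cell} of level $j\le J$ is an interval $[k4^{-j},(k+1)4^{-j})\subset[0,N)$ with $k$ an integer. Its length is $r_j^2$, and for $j<J$ it has four children of level $j+1$. We proceed as follows.
\begin{itemize}
\item The cells of level $0$ are active and have weight $1$.
\item The process is observed at the left endpoint of every active cell.
\item Consider an active cell of level $j<J$, with left endpoint $t$ and weight $w$. Put $w'=w\vee\omega_j(X_t)$. With probability $w/w'$, decided by a uniform variable attached to the cell, the cell is \emph{split}: its four children become active, with weight $w'$.
\end{itemize}
The uniform variables are independent and form $U$. Whether a cell is split is known at its left endpoint. Hence the next observation time is always determined by $U$ and the past observations.

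Let $\Delta=4^{-J}$. For $t\in\Delta\mathbb Z\cap[0,N)$, let $\xi_t$ be the weight of the cell $[t,t+\Delta)$ if this cell is active, and $0$ otherwise. Sums over $t$ will run over this grid. Define
\begin{equation}\label{eq:est}
S(x)=\frac\Delta N\sum_t\xi_t\,\K_h(x-X_t),\qquad\hat\pi(x)=S(x)1_{\{Z\le n\}},
\end{equation}
where $Z$ is the number of distinct observation times that the procedure requests. We stop after $n$ observations if $Z>n$, and we place the unused times after $T$ if $Z<n$. Thus $\hat\pi(x)$ always respects the budget.

\subsection{Main results}
The variance and the cost per unit of time are governed by
$$\mathcal V=\sum_{j=0}^J\frac{\Gamma_jr_j^2}{V(r_j)},\qquad
\mathcal C=1+\sum_{j=0}^{J}\frac{A_j^d\,|B^{r_j}|}{\Gamma_jr_j^2},$$
where $V(r)=\prod_l(h_l\vee r)$ and $B^r=\{y:\operatorname{dist}(y,B)\le r\}$.

\begin{proposition}\label{p:var}
Suppose that \eqref{eq:cond} holds. Then, uniformly over $\Sigma$,
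$$\E[S(x)]=\K_h*\pi(x),\qquad\Var(S(x))\lesssim\mathcal V/N.$$
Moreover, there is $C_0$ such that $\PP(Z>n)\le2e^{-n\Delta/4}$ whenever $n\ge C_0N\mathcal C$. The constants do not depend on $x$ or $B$.
\end{proposition}

The proposition gives the upper bound in our main theorem. Set
$$\Lambda(n)=\log^2n\ \text{ for }d=1,\qquad\Lambda(n)=\log n\log\log n\ \text{ for }d=2,\qquad\Lambda(n)=1\ \text{ for }d\ge3.$$

\begin{theorem}[Sequential designs]\label{t:main}
Suppose that A3 holds, that $\beta_1>1$ and, if $d\ge3$, that $\beta_2\ge2$. There is $T_0$ such that, for all $n,T\ge T_0$,
$$\mathcal R(n,T)\asymp\psi\Big(T\wedge\frac n{\Lambda(n)}\Big).$$
The upper bound is attained by \eqref{eq:est} and requires only $\beta_1>1$.
\end{theorem}

This is \eqref{eq:main}. In particular, $\mathcal R(n,T)\lesssim\psi(T)$ if and only if $n\gtrsim T\Lambda(T)$. Unlike the thresholds in \cite{AG}, the order of this one does not depend on the smoothness. The lower bound also covers asynchronous schemes, in which only some coordinates are read at each of the $n$ times, since they are sequential designs that discard data.

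The next result shows that it is essential to use the observed values.

\begin{theorem}[Predetermined designs]\label{t:fixed}
Under the assumptions of Theorem \ref{t:main}, there is $\eta>0$ such that $\mathcal R_0(n,T)\gtrsim n^\eta\psi(n)$ for all large $n$ and all $T$.
\end{theorem}

A predetermined design, regular or not, thus needs $n\ge T^{1+\eta'}$, for some $\eta'>0$ and all large $T$, to reach the rate $\psi(T)$.

Our design is aimed at the point $x$. For $d\ge3$ it can be aimed at a whole set, with a cost of the same order.

\begin{theorem}[Simultaneous estimation]\label{t:set}
Let $d\ge3$ and $\beta_1=\dots=\beta_d>1$. Let $F$ be a compact set with $|F^r|\lesssim r^{2+\epsilon}$ for $r\le1$ and some $\epsilon>0$. For large $n,T$ there is a single sequential design for which, with a constant depending on $F$,
$$\sup_{x\in F}\ \sup_{(a,b)\in\Sigma}\E[|\hat\pi(x)-\pi(x)|^2]\lesssim\psi(n\wedge T).$$
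\end{theorem}

Finally we turn to the drift. When all $\beta_l$ are equal to $\beta$, let $\Sigma'$ be the set of $(a,b)\in\Sigma$ such that the entries of $b$ and $\tilde a$ have norm at most $\mathcal L'$ in the usual isotropic H\"older space $\mathcal C^\beta(\R^d)$.

\begin{theorem}[Drift]\label{t:drift}
Let $d\ge3$ and $\beta>1$. Suppose that A3 holds and that $\mathcal L'$ is large enough. Then, for large $n,T$,
$$\inf_{\text{design}}\ \inf_{\tilde b}\ \sup_{(a,b)\in\Sigma'}\E[|\tilde b-b(x)|^2]\asymp(n\wedge T)^{-\frac{2\beta}{2\beta+d}}.$$
The lower bound $T^{-2\beta/(2\beta+d)}$ holds even if the whole path on $[0,T]$ is observed.
\end{theorem}

None of these results assumes reversibility. The procedures use the parameters of the class, and we do not address adaptation to unknown smoothness.

\section{Proof of the main results, upper bounds}\label{s:upper}
\subsection{Proof of Proposition \ref{p:var}}
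\begin{proof}
Write $f=\K_h(x-\cdot)$. For a grid time $s$, let $s_i$ be the left endpoint of the cell of level $i$ containing $s$, and put
$$w_0(s)=1,\qquad w_j(s)=\max_{i<j}\omega_i(X_{s_i}).$$
This is a function of the path up to time $s$. It is the weight that the cell of level $j$ containing $s$ has if it is active. Given $X$, this cell is active with probability $\prod_{i<j}w_i(s)/w_{i+1}(s)=1/w_j(s)$. Hence $\E[\xi_s|X]=1$, and the formula for the mean follows.

\emph{Second moments of the weights.} Let $s\le t$ be grid times in $[0,1)$. Let $j=j(s,t)\in\{1,\dots,J\}$ be defined by $r_j^2\le t-s<r_{j-1}^2$, with $j=J$ if $s=t$. We claim that
\begin{equation}\label{eq:pair}
\E[\xi_s\xi_t|X]\le w_j(s).
\end{equation}
For $s=t$ this is an equality. Otherwise the smallest cell containing both times has a level $k<j$. It is split with probability $1/w_{k+1}(s)$, and after that the two branches use independent uniform variables. Therefore $\E[\xi_s\xi_t|X]=w_{k+1}(s)\le w_j(s)$.

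If $f(X_s)\ne0$, then $X_s\in B$ and $\operatorname{dist}(X_{s_i},B)\le|X_s-X_{s_i}|$. In that case
$$w_j(s)\le\Gamma_j+\sum_{i<j}\Gamma_i\Big(\frac{|X_s-X_{s_i}|}{A_ir_i}\Big)^{d+1}1_{\{|X_s-X_{s_i}|>A_ir_i\}}.$$
The terms with $s_i=s$ vanish. For the others, $0<s-s_i\le r_i^2$, and the pair $(X_{s_i},X_s)$ has a density bounded by $C\gamma_{s-s_i}$ because $\pi$ is bounded. We integrate first in $X_{s_i}$ and use $\|f\|_1\lesssim1$ and \eqref{eq:cond} to get
\begin{equation}\label{eq:weight}
\E[w_j(s)|f(X_s)|]\lesssim\Gamma_j+\sum_{i<j}\Gamma_i\int_{|\zeta|>A_i}|\zeta|^{d+1}e^{-\lambda|\zeta|^2}d\zeta\lesssim\Gamma_j.
\end{equation}

\emph{Variance.} Let $Y_k=\Delta\sum_{t\in[k,k+1)}\xi_tf(X_t)$, so that $S(x)=N^{-1}\sum_{k<N}Y_k$. The Gaussian bound, applied coordinate by coordinate, gives $P_u|f|\lesssim1/V(\sqrt u)$ for $0\le u\le1$. As $V(0)=V(r_J)$, it follows that $P_{t-s}|f|\lesssim1/V(r_j)$ for $j=j(s,t)$. There are at most $4r_j^2\Delta^{-2}$ pairs with $j(s,t)=j$. The Markov property at $s$, together with \eqref{eq:pair} and \eqref{eq:weight}, yields
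\begin{equation}\label{eq:Y}
\E[Y_0^2]\le2\Delta^2\sum_{s\le t}\E\big[w_{j(s,t)}(s)\,|f(X_s)|\,P_{t-s}|f|(X_s)\big]\lesssim\mathcal V.
\end{equation}
Let $\mathcal G_k$ be generated by the path on $[0,k]$ and by the uniform variables of the cells in $[0,k)$. For $k\ge2$ we have $\E[Y_k|\mathcal G_{k-1}]=g(X_{k-1})$, where $g=\Delta\sum_{t\in[1,2)}P_tf$ satisfies $\|g\|_\infty\lesssim1$. By Lemma \ref{l:heat},
$$|\operatorname{Cov}(Y_0,Y_k)|=|\E[Y_0(P_{k-2}g-\pi(g))(X_1)]|\lesssim\mathcal V^{1/2}e^{-ck}.$$
The sequence $(Y_k)$ is stationary and $\mathcal V\ge1$. Using the Cauchy--Schwarz inequality for $k=1$, we obtain $\Var(S(x))\lesssim\mathcal V/N$.

\emph{Number of observations.} Let $Z_k\le\Delta^{-1}$ be the number of times requested in $[k,k+1)$. It equals one plus three times the number of split cells in this interval. Given $X$, a cell of level $j$ starting at $t$ is split with probability at most $1/\omega_j(X_t)$. For $t\ge k$, the density of $X_t$ given $\mathcal G_{k-1}$ is bounded, where $\mathcal G_{-1}$ is trivial. A maximal $r$-separated subset of $B$ shows that $|B^{ur}|\lesssim u^d|B^r|$ for $u\ge1$. Summing over dyadic shells, we get $\int dy/\omega_j(y)\lesssim A_j^d|B^{r_j}|/\Gamma_j$. Hence
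$$\E[Z_k|\mathcal G_{k-1}]\le C_1\mathcal C.$$
Since $e^u\le1+2u$ on $[0,1]$, this gives $\E[e^{\Delta Z_k}|\mathcal G_{k-1}]\le e^{2C_1\Delta\mathcal C}$. Now $Z_{k-2}$ is $\mathcal G_{k-1}$-measurable. By successive conditioning, the sum of the $Z_k$ over even $k$ exceeds $n/2$ with probability at most $\exp(\Delta(2C_1N\mathcal C-n/2))$. The same holds for odd $k$, and we take $C_0=8C_1$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}, upper bound}
\begin{proof}
Take $N=\lfloor T\wedge(cn/\Lambda(n))\rfloor$ with $c$ small. Take $h_l=N^{-1/(2\beta_1)}$ if $d\le2$, and $h_l=\psi(N)^{1/(2\beta_l)}$ if $d\ge3$. Let $B=x+\prod_l[-h_l,h_l]$ and $J=\lceil\log_2(1/h_1)\rceil\asymp\log N$. By \eqref{eq:bias} the squared bias is $O(\psi(N))$. With $c_j=V(r_j)/r_j^2$ we have
$$\mathcal V=\sum_j\Gamma_j/c_j,\qquad\mathcal C\lesssim1+\sum_jA_j^dc_j/\Gamma_j.$$
We now choose $A_j$ and $\Gamma_j$ so that \eqref{eq:cond} holds and
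\begin{equation}\label{eq:goal}
\mathcal V\lesssim N\psi(N),\qquad\mathcal C\lesssim\Lambda(N).
\end{equation}

$\bullet$ For $d=1$ we have $c_j\asymp2^j$. Put $j_0=\lceil\log_2J\rceil$, $\Gamma_j=2^{(j-j_0)_+}$ and $A_j=1+(j_0-j)_+$. In \eqref{eq:cond}, the terms with $i\le j_0$ have a bounded sum and the others form a geometric series, so the condition holds. Moreover
$$\mathcal V\lesssim\sum_{j\le j_0}2^{-j}+J2^{-j_0}\lesssim1,\qquad
\mathcal C\lesssim\sum_{j\le j_0}(1+j_0-j)2^j+J2^{j_0}\lesssim J^2.$$

$\bullet$ For $d=2$ we have $c_j\asymp1$. Put $\Gamma_j=1$ and $A_j^2=1+2\lambda^{-1}\log J$. Then \eqref{eq:cond} holds, $\mathcal V\lesssim J$ and $\mathcal C\lesssim J\log J$.

$\bullet$ For $d\ge3$ put $H=\prod_{l\ge3}h_l$ and $m=1+\log(h_3/h_2)$. We have $m\asymp\log N$ if $\beta_2<\beta_3$, and $m=1$ otherwise. In both cases
\begin{equation}\label{eq:balance}
\frac m{NH}\asymp\psi(N).
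\end{equation}
By the definition of $V$,
$$\frac{Hr_j}{h_3}\le c_j\le r_j\ \text{ if }r_j>h_3,\qquad c_j=H\ \text{ if }h_2<r_j\le h_3,\qquad c_j\asymp\frac{Hh_2}{r_j}\ \text{ if }r_J\le r_j\le h_2.$$
Put $j_0=\lceil\log_2(J/h_2)\rceil$, $\Gamma_j=2^{(j-j_0)_+}$ and $A_j=1+j$. Then \eqref{eq:cond} holds, and
$$\mathcal V\lesssim\frac mH+\frac{J2^{-j_0}}{Hh_2}\lesssim\frac mH,\qquad
\mathcal C\lesssim1+\sum_j(1+j)^d2^{-j}+J^{d+2}H\lesssim1.$$
For the cost we used that $c_j/\Gamma_j\lesssim JH$ when $r_j\le h_3$, and that $H$ is polynomially small in $N$.

This proves \eqref{eq:goal}. For $c$ small we therefore have $n\ge C_0N\mathcal C$. Also $n\Delta\gtrsim Nh_1^2\gtrsim N^{1-1/\beta_1}$. Since $\beta_1>1$, Proposition \ref{p:var} gives
$$\E[|\hat\pi(x)-\pi(x)|^2]\le\E[|S(x)-\pi(x)|^2]+\pi(x)^2\PP(Z>n)\lesssim\psi(N).$$
\end{proof}

\subsection{Proof of Theorem \ref{t:set}}
\begin{proof}
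Keep $N$, $h$ and $J$ as above. All the $h_l$ are now equal. Take $B=F+[-h_1,h_1]^d$, $\Gamma_j=1$ and $A_j=1+j$, so that the design does not depend on $x\in F$. For $j\le J$ we have $|B^{r_j}|\lesssim r_j^{2+\epsilon}$, hence $\mathcal C\lesssim1$. Moreover $\mathcal V\lesssim h_1^{2-d}\asymp N\psi(N)$. Thus \eqref{eq:goal} holds, and we conclude as before.
\end{proof}

\subsection{Proof of Theorem \ref{t:drift}, upper bound}
\begin{proof}
Take $N=\lfloor c(n\wedge T)\rfloor$ with $c$ small, and let all the bandwidths be equal to $h=N^{-1/(2\beta+d)}$. Take $B=x+[-h,h]^d$, $J=\lceil\log_2(1/h)\rceil$, $\Gamma_j=1$ and $A_j=1+j$. Then $\Delta\asymp h^2$, $\mathcal C\lesssim1$ and $\mathcal V\lesssim h^{2-d}$.

Let $p=\lceil\beta/2\rceil$, and let $\alpha_1,\dots,\alpha_p$ solve the Vandermonde system $\sum_i\alpha_ii^k=1_{\{k=1\}}$, $1\le k\le p$. Whenever $\xi_t\ne0$ we also observe $X$ at $t+\Delta,\dots,t+p\Delta$. The design remains sequential and requests at most $(p+1)Z$ times. By Proposition \ref{p:var} the budget is exceeded with probability $O(e^{-c'Nh^2})$, for some $c'>0$. On this negligible event we return $0$. With $f=\K_h(x-\cdot)$, put
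$$D_t=\frac1\Delta\sum_{i=1}^p\alpha_i(X_{t+i\Delta}-X_t),\qquad S'=\frac\Delta N\sum_t\xi_tf(X_t)D_t.$$

\emph{Bias.} Let $L$ be the generator of $X$. The function $g=L^{p-1}b$ is bounded in $\mathcal C^\delta$, where $\delta=\beta-2p+2\in(0,2]$. Taylor's formula, with $|\E_yX_u-y|\lesssim u$ and $\E_y|X_u-y|^2\lesssim u$, gives $\|P_ug-g\|_\infty\lesssim u^{\delta/2}$ for $u\le1$. Iterating Dynkin's formula, we obtain
$$\E_yX_u-y=\sum_{k=1}^p\frac{u^k}{k!}L^{k-1}b(y)+O(u^{1+\beta/2}).$$
Hence $\E[D_t|X_t]=b(X_t)+O(h^\beta)$. Applying \eqref{eq:bias} to $b\pi$ gives $\E S'=b(x)\pi(x)+O(h^\beta)$.

\emph{Variance.} Let $(\mathcal F_t)$ be the filtration of $X$. We have $\E[|D_t|^2|\mathcal F_t]\lesssim h^{-2}$. For $s\le t$ in $[0,1)$ and $j=j(s,t)$, it follows that
$$\E\big[|D_s|\,|f(X_t)|\,|D_t|\ \big|\ \mathcal F_s\big]\lesssim h^{-2}/V(r_j).$$
Indeed, if $t-s\ge2p\Delta$ we condition successively on $\mathcal F_t$, $\mathcal F_{s+p\Delta}$ and $\mathcal F_s$. Otherwise $\|f\|_\infty\lesssim h^{-d}\asymp1/V(r_j)$ and we use the Cauchy--Schwarz inequality. So \eqref{eq:Y} holds for the unit blocks of $S'$, with $h^{-2}\mathcal V$ in place of $\mathcal V$. The first block is $\mathcal G_2$-measurable and $\E[D_t|X_t]$ is bounded, so the covariance bound applies to lags $k\ge3$. We get $\E|S'-\E S'|^2\lesssim h^{-d}/N=h^{2\beta}$.

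Finally, $\E|S(x)-\pi(x)|^2\lesssim h^{2\beta}$ by Proposition \ref{p:var}. Let $\pi_*>0$ be the lower bound on $\pi(x)$ from Lemma \ref{l:heat}. The estimator $\hat b=S'/(S(x)\vee\pi_*)$ satisfies
$$\pi_*|\hat b-b(x)|\le|S'-b(x)\pi(x)|+b_0|S(x)-\pi(x)|,$$
so its mean squared error is $O(h^{2\beta})$.
\end{proof}

\section{Proof of the main results, lower bounds}\label{s:lower}
\subsection{Construction of the hypotheses}\label{s:hyp}
Choose $\varkappa$ with $\tilde C<a_{\min}^2\varkappa/2<b_0$, and let $\pi_0$ be the density proportional to $\exp(-\varkappa\sqrt{R_0^2+|y|^2})$. It is invariant for $a=a_{\min}\mathbb I$ and $b=\frac12a_{\min}^2\nabla\log\pi_0$. This drift satisfies $\|b\|_\infty<b_0$ and $|\partial_ib|=O(1/R_0)$. The derivatives of $\log\pi_0$ of each positive order are bounded uniformly in $R_0\ge1$, and $\|\pi_0\|_\infty\to0$ as $R_0\to\infty$. We can thus fix $R_0$ such that
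$$|\partial_ib|\le b_1/2,\qquad\pi_0\in\mathcal H_d(\beta,\mathcal L/2),\qquad\pi_0(\mathcal K)\le1/2.$$
We then fix $\rho_0>|x|+\sqrt d$ such that $\langle y,b(y)\rangle\le-\tilde C|y|$ for $|y|\ge\rho_0$.

Let $\varphi:\R\to[0,1]$ be smooth, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $[-1,1]$. For a box $Q=z+\prod_l[-\rho_l,\rho_l]\subset\mathcal K$, put $\varphi_Q(y)=\prod_l\varphi((y_l-z_l)/\rho_l)$, and call $r(Q)=\min_l\rho_l$ its \emph{width}. Given a finite sum $v=\sum_Q\varphi_Q$, define
$$\pi_\theta=\frac{\pi_0e^{\theta v}}{\pi_0(e^{\theta v})},\qquad a=a_{\min}\mathbb I,\qquad b^\theta=\tfrac12a_{\min}^2\nabla\log\pi_\theta.$$
We call $\theta\ge0$ \emph{admissible} if
$$\theta\sum_Q\Big(r(Q)^{-2}+\sum_l\rho_l(Q)^{-\beta_l}\Big)\le c_0.$$
In that case $b^\theta-b^0$ vanishes outside $\mathcal K$ and has $\mathcal C^1$ norm $O(c_0)$. The directional H\"older norms of $\theta v$ are $O(c_0)$. These norms are submultiplicative up to a constant, so those of $\pi_\theta-\pi_0$ are $O(c_0)$ too. We fix $c_0\le1$ so small that $(a,b^\theta)\in\Sigma$ for all admissible $\theta$.

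If $v$ is a sum over $m$ boxes centred at $x$, then $v(x)=m$, $\theta m\le1$ and $\pi_0(e^{\theta v})\le(1+e^{\theta m})/2$. Hence
\begin{equation}\label{eq:sep}
\pi_\theta(x)-\pi_0(x)\ge\pi_0(x)\tanh(\theta m/2)\gtrsim\theta m.
\end{equation}

A linear change of time preserves both types of designs and multiplies $T$ by a constant. From now on we may therefore assume that $dX_t=\frac12\nabla\log\pi_\theta(X_t)dt+dW_t$. Lemma \ref{l:heat} applies uniformly to these models.

\emph{The information of a design.} Let $M_t=\int_0^t\nabla v(X_s)\cdot dW_s$. By the formulas of Girsanov and It\^o, the density of the law of the path on $[0,t]$ started at $y$, with respect to the case $\theta=0$, is
$$\exp\Big(\frac\theta2(v(X_t)-v(y))-\int_0^t\Big(\frac\theta2L_0v+\frac{\theta^2}8|\nabla v|^2\Big)(X_s)ds\Big),$$
where $L_0$ is the generator for $\theta=0$. For fixed $t$, the exponent and its derivative in $\theta$ are bounded. Conditioning on $X_t$, we see that $p^\theta_t(y,z)$ is positive and $\mathcal C^1$ in $\theta$, with score $\frac12\E^\theta_y[M_t|X_t=z]$. Put
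$$\iota(y,t)=\E^\theta_y\big[\E^\theta_y[M_t|X_t]^2\big].$$
Given $U$, the strong Markov property shows that the $n$ observations have density $\pi_\theta(y_1)\prod_{i<n}p^\theta_{\tau_{i+1}-\tau_i}(y_i,y_{i+1})$. The successive scores are martingale differences. The Fisher information is therefore
\begin{equation}\label{eq:fisher}
I(\theta)=\Var_{\pi_\theta}(v)+\frac14\sum_{i=1}^{n-1}\E^\theta[\iota(X_{\tau_i},\tau_{i+1}-\tau_i)].
\end{equation}
Here we keep the observations made after $T$, which can only help the statistician.

\emph{Two-point argument.} Let $\theta$ be admissible and $T\ge1$. Suppose that, for a small enough constant $c_1$,
\begin{equation}\label{eq:test}
\theta^2\sup_{0\le\theta'\le\theta}I(\theta')\le1\qquad\text{or}\qquad\theta^2T\|\nabla v\|_2^2\le c_1.
\end{equation}
In the first case, the densities $q_0,q_\theta$ of the data satisfy $\int(\sqrt{q_\theta}-\sqrt{q_0})^2\le\frac\theta4\int_0^\theta I\le\frac14$. In the second case, the Kullback--Leibler divergence between the laws of the whole path on $[0,T]$ is
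$$\log\pi_0(e^{\theta v})-\theta\pi_0(v)+\tfrac18\theta^2T\pi_0(|\nabla v|^2)\lesssim\theta^2(\|v\|_2^2+T\|\nabla v\|_2^2)\lesssim c_1,$$
by the Poincar\'e inequality on $\mathcal K$. In both cases the total variation distance between the laws of the data is at most $1/2$. By the two-point method \cite[Chapter 2]{Tsy}, the risk for any functional is then at least a constant times the squared difference of its values at $0$ and $\theta$. In the situation of \eqref{eq:sep}, the risk for $\pi(x)$ is at least $c\theta^2m^2$.

All our lower bounds follow from this argument and the next proposition.

\begin{proposition}\label{p:info}
The following bounds hold uniformly over admissible $\theta$ and sequential designs.
\begin{enumerate}
\item Let $d\le2$ and $v=\sum_{j=J}^{2J}\varphi_{Q_j}$, where $Q_j=x+[-r_j,r_j]^d$ and $J\ge8$. Then $I(\theta)\lesssim n$ for $d=1$. For $d=2$, $I(\theta)\lesssim1+n/\log J$ and $\|\nabla v\|_2^2\lesssim J$.
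\item Let $d\ge3$, $h_3\le\dots\le h_d$ and $H=\prod_{l\ge3}h_l$. Let $v$ be the sum of $\varphi_{Q_j}$ over $m$ distinct indices with $r_j\le h_3$, where $Q_j=z+[-r_j,r_j]^2\times\prod_{l\ge3}[-h_l,h_l]\subset\mathcal K$. Then $I(\theta)\lesssim nmH$ and $\|\nabla v\|_2^2\lesssim mH$.
\item If the design is predetermined and $v=\varphi_Q$, then $I(\theta)\lesssim n|Q|\,r(Q)^{-9/10}$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition \ref{p:info}}
\begin{proof}
We omit $\theta$ from the notation. The main tool says that a transition of duration $t$ reveals little about a perturbation much narrower than $\sqrt{\bar t}$. It is proved in the appendix.

\begin{lemma}\label{l:key}
Let $X_0$ have law $\nu$, let $Q\subset\mathcal K$ be a box of width $r$, and put $M^Q_t=\int_0^t\nabla\varphi_Q(X_s)\cdot dW_s$. Let $0\le t_0<t$ and suppose that
$$G(s):=\int\!\!\int_Q\gamma_s(y,z)\,dz\,\nu(dy)\le q\,(\bar t/\bar s)^{1/2}\qquad\text{for }t_0<s<t.$$
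Then $\E\big[\E[M^Q_t-M^Q_{t_0}|X_0,X_t]^2\big]\lesssim q\,(\sqrt{\bar t}/r)^{9/10}$.
\end{lemma}

We use it in three situations. For $\nu=\pi_\theta$ and $t_0=0$ we can take $q=C|Q|$. For $\nu=\delta_y$ and $t_0=1$ we can also take $q=C|Q|$. For $\nu=\delta_y$ and $t_0=0$ we have $G(s)\lesssim r/\sqrt{\bar s}$, so we can take $q=Cr/\sqrt{\bar t}$.

$\bullet$ \emph{Point 3.} Given $U$, each $X_{\tau_i}$ has law $\pi_\theta$. The first situation bounds each term of the sum in \eqref{eq:fisher} by $C|Q|r^{-9/10}$, and $\Var_{\pi_\theta}(v)\lesssim|Q|$.

$\bullet$ \emph{Point 2.} The derivatives of the $\varphi_{Q_j}$ in the first two coordinates are non-zero on disjoint sets, and each has squared $L^2$ norm $O(H)$. For $l\ge3$ we have $\|\partial_l\varphi_{Q_j}\|_2\lesssim H^{1/2}r_j/h_3$, and these norms sum to $O(H^{1/2})$. Hence $g=|\nabla v|^2$ satisfies $\|g\|_1\lesssim mH$. Similarly $\|v\|_2^2\lesssim H$.

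Write $M_t=M_{\bar t}+(M_t-M_{\bar t})$. For $t>1$, the second situation and Minkowski's inequality bound the $L^2$ norm of $\E_y[M_t-M_1|X_t]$ by $C\sum_j(Hr_j^{11/10})^{1/2}\lesssim H^{1/2}$. Thus, for all $t$,
$$\iota(y,t)\lesssim H+\E_y\int_0^{\bar t}g(X_s)ds.$$
Let $E_s$ be the event that some $\tau_i$ lies in $[s-1,s]$. The intervals $[\tau_i,\tau_{i+1}\wedge(\tau_i+1))$ are disjoint, so
$$I(\theta)\lesssim nH+\int_0^\infty\E[1_{E_s}g(X_s)]ds.$$
The first observation time in $[s-1,\infty)$ is chosen from $U$ and the observations made before $s-1$. So $E_s$ is determined by $U$ and the path up to $s-1$. As $p_1$ is bounded, $\E[1_{E_s}g(X_s)]\lesssim\|g\|_1\PP(E_s)$ for $s\ge1$. For $s<1$ we use $\E g(X_s)\lesssim\|g\|_1$. Since $\int_0^\infty1_{E_s}ds\le n$, we obtain $I(\theta)\lesssim nmH$.

$\bullet$ \emph{Point 1.} We have $\|v\|_2\lesssim1$. Let $e_j$ be the $L^2$ norm of $\E_y[M^{Q_j}_t|X_t]$, so that $\iota(y,t)^{1/2}\le\sum_je_j$. The It\^o isometry and the third situation give
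\begin{equation}\label{eq:ej}
e_j\lesssim\min\big(\sqrt t/r_j,\ (r_j/\sqrt{\bar t})^{1/20}\big).
\end{equation}
Summing geometric series, we get for all $y$ and $t$
\begin{equation}\label{eq:one}
\iota(y,t)\lesssim\min\big(1,\ (2^{-J}/\sqrt{\bar t})^{1/10}\big).
\end{equation}
This settles $d=1$.

Let now $d=2$. The bound $\|\nabla v\|_2^2\lesssim J$ follows as in point 2. With $\rho=|y-x|$, we first show that
\begin{equation}\label{eq:short}
\iota(y,t)\lesssim t/\rho^2\qquad\text{for }t\le1.
\end{equation}
By \eqref{eq:one} we may assume $t\le\rho^2$. By \eqref{eq:ej}, the $e_j$ with $r_j\ge\rho/4$ sum to $O(\sqrt t/\rho)$. If $r_j<\rho/4$, then $Q_j$ is at distance at least $\rho/2$ from $y$, and
$$e_j^2\le\E_y\int_0^t|\nabla\varphi_{Q_j}|^2(X_s)ds\lesssim\int_0^ts^{-1}e^{-\lambda\rho^2/(4s)}ds\lesssim(t/\rho^2)^3.$$
The geometric mean of this bound and \eqref{eq:ej} gives $e_j\lesssim(\sqrt t/\rho)^{3/2}(r_j/\sqrt t)^{1/40}$. These terms also sum to $O(\sqrt t/\rho)$, which proves \eqref{eq:short}.

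Put $A=\frac12\log J\ge1$. Call a step $(y,t)$ \emph{long} if $\rho\le2^{-J/2}$ and $t\ge\rho^2/A$. Every other step satisfies $\iota(y,t)\lesssim1/A$, as we check in three cases. If $\rho\le2^{-J/2}$ and $t<\rho^2/A$, this is \eqref{eq:short}. If $\rho>2^{-J/2}$ and $t\le2^{-3J/2}$, then \eqref{eq:short} gives $\iota\lesssim2^{-J/2}$. If $t>2^{-3J/2}$, then \eqref{eq:one} gives $\iota\lesssim2^{-J/40}$.

It remains to count the long steps. We use the following inequality, proved in the appendix.

\begin{lemma}\label{l:pot}
Let $d=2$ and $\ell(y)=\max(0,-\log|y-x|)$. For all $y\ne x$ and $t>0$,
$$P_t(\ell^2)(y)\le\ell(y)^2+C-c\,\ell(y)\,e^{-|y-x|^2/t}.$$
\end{lemma}

For a long step, $\ell(y)e^{-\rho^2/t}\gtrsim Je^{-A}=\sqrt J$. Hence
$$\E[\ell(X_{\tau_{i+1}})^2]\le\E[\ell(X_{\tau_i})^2]+C-c\sqrt J\ \PP\big((X_{\tau_i},\tau_{i+1}-\tau_i)\text{ is long}\big).$$
We sum over $i$ and use $\E[\ell(X_{\tau_1})^2]=\pi_\theta(\ell^2)\lesssim1$. The expected number of long steps is then $O(n/\sqrt J)$. By \eqref{eq:fisher} and \eqref{eq:one},
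$$I(\theta)\lesssim1+\frac nA+\frac n{\sqrt J}\lesssim1+\frac n{\log J}.$$
\end{proof}

\subsection{Proof of Theorem \ref{t:main}, lower bound}
\begin{proof}
In each case we choose $v$ and an admissible $\theta$ for which \eqref{eq:test} holds, with $c$ small enough. The risk is then at least of order $\theta^2m^2$, where $m$ is the number of boxes. Put $\beta_*=2\vee\beta_d$ and $J(u)=\lfloor(\log_2u)/(8\beta_*)\rfloor$. For the function $v$ of point 1 with $J=J(u)$, we have $m\asymp\log u$, and every $\theta\le cu^{-1/4}$ is admissible.

$\bullet$ Let $d=1$. The choice $v=\varphi_{\mathcal K}$, $\theta^2=c/T$ gives $\mathcal R(n,T)\gtrsim1/T$. Point 1 with $J=J(n)$ and $\theta^2=c/n$ gives $\mathcal R(n,T)\gtrsim\log^2n/n$.

$\bullet$ Let $d=2$. Point 1 with $J=J(T)$ and $\theta^2=c/(TJ)$ gives $\mathcal R(n,T)\gtrsim\log T/T$. With $J=J(n)$ and $\theta^2=c(\log J)/n$, it gives $\mathcal R(n,T)\gtrsim\log^2n\log\log n/n$.

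$\bullet$ Let $d\ge3$, $N=n\wedge T$, $\varepsilon=\psi(N)^{1/2}$ and $h_l=\varepsilon^{1/\beta_l}$. In point 2 take $z=x$ and all $j$ with $h_2/2<r_j\le h_3$. Their number is $m\asymp1+\log(h_3/h_2)$. Since $\beta_2\ge2\vee\beta_1$, each term in the admissibility condition is $O(1/\varepsilon)$. So $\theta=c\varepsilon/m$ is admissible. By \eqref{eq:balance}, $\theta^2NmH\asymp c^2$. The first condition in \eqref{eq:test} holds if $N=n$, and the second if $N=T$. Hence $\mathcal R(n,T)\gtrsim\varepsilon^2=\psi(N)$.

These are the lower bounds in \eqref{eq:main}, whose right-hand side is of order $\psi(T\wedge(n/\Lambda(n)))$.
\end{proof}

\subsection{Proof of Theorem \ref{t:fixed}}
\begin{proof}
We apply point 3 of Proposition \ref{p:info} to a box centred at $x$.

For $d\le2$, take a cube of width $r=n^{-1/(8\beta_*)}$. Then $I(\theta)\lesssim nr^{1/10}$, and $\theta^2=cn^{-1}r^{-1/10}$ is admissible for large $n$. Hence $\mathcal R_0(n,T)\gtrsim n^{-1+1/(80\beta_*)}$.

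For $d\ge3$, take half-sides $(h_2,h_2,h_3,\dots,h_d)$ with $h_l=\varepsilon^{1/\beta_l}$. Then $I(\theta)\lesssim nh_2H$, and $\theta=c\varepsilon$ is admissible. Choosing $\varepsilon$ such that $n\varepsilon^2h_2H=1$ gives
$$\mathcal R_0(n,T)\gtrsim n^{-2/(2+1/\beta_2+(d-2)/\bar\beta_3)}.$$
In both cases the bound exceeds $\psi(n)$ by a positive power of $n$.
\end{proof}

\subsection{Proof of Theorem \ref{t:drift}, lower bound}
\begin{proof}
Let $N=n\wedge T$ and choose $h=r_j\asymp N^{-1/(2\beta+d)}$. Fix $\zeta$ with $\varphi'(\zeta)\ne0$. Let $v=\varphi_Q$, where $Q$ is the cube of width $h$ centred at $x-(\zeta h,0,\dots,0)$. The value $\theta=ch^{\beta+1}$ is admissible, and $\theta\nabla v$ is bounded in $\mathcal C^\beta$. Both hypotheses thus lie in $\Sigma'$ if $\mathcal L'$ is large enough. By point 2 of Proposition \ref{p:info}, with $m=1$ and $H=h^{d-2}$, condition \eqref{eq:test} holds. Since $|b^\theta(x)-b^0(x)|\gtrsim\theta/h\asymp h^\beta$, the risk is at least of order $h^{2\beta}$. With $N=T$, the second condition in \eqref{eq:test} holds, and it applies to the whole path.
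\end{proof}

\appendix
\section{Appendix}
\subsection{Proof of Lemma \ref{l:heat}}
\begin{proof}
We use Theorem 1.2 of Menozzi, Pesce and Zhang \cite{MPZ}. Under A1 and for $t\le1$, it gives upper and lower Gaussian bounds on $p_t$, and $|\nabla_y^kp_t(y,z)|\lesssim t^{-k/2}\gamma_t(y,z)$ for $k=1,2$. For constant $a$ it also gives $|\nabla_zp_t(y,z)|\lesssim t^{-1/2}\gamma_t(y,z)$. The constants depend only on $d$ and on those of A1. The Gaussians in \cite{MPZ} are centred along a flow of the drift; as $b$ is bounded, we may centre them at $y$ after changing the constants. For $t>1$, the bounds on $p_t$ and $\nabla_zp_t$ follow from the Chapman--Kolmogorov equation.

For small $\kappa$, A1--A2 imply that $u(y)=\exp(\kappa\sqrt{1+|y|^2})$ satisfies $Lu\le-cu+C$. Hence $P_1u\le e^{-c}u+C$ and $\pi(u)\lesssim1$. The Gaussian lower bound gives a minorization of $P_1$ on every sublevel set of $u$. Under these drift and minorization conditions, Harris' theorem gives $|P_kf-\pi(f)|\le Ce^{-ck}u\,\|f\|_\infty$ for integers $k$, with constants depending only on those of the two conditions \cite{HM}. This extends to real times by the semigroup property. The $L^2(\pi)$ bound follows from $|P_tf-\pi(f)|\le2\|f\|_\infty$ and $\pi(u)\lesssim1$.

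Since $\pi(u)\lesssim1$, a fixed ball has $\pi$-mass at least $1/2$. Therefore $\pi(x)=\int\pi(y)p_1(y,x)dy\gtrsim1$. Finally, for $t>1$ we write $\nabla^kP_tf=\nabla^kP_1(P_{t-1}f-\pi(f))$ and integrate the bound of point 2 against $\gamma_1$.
\end{proof}

\subsection{Proof of Lemma \ref{l:key}}
\begin{proof}
Put $R=\sqrt{\bar t}/r$ and $g=|\nabla\varphi_Q|^2\lesssim r^{-2}1_Q$. Split $[t_0,t]$ into the intervals $\mathcal I_k=[t-k-1,t-k]\cap[t_0,t]$, $k\ge0$. Each has length at most $\bar t$. Let $M_{(k)}$ be the increment of $M^Q$ over $\mathcal I_k$, and let $S_k=\E[M_{(k)}|X_0,X_t]$. By the assumption on $G$,
\begin{equation}\label{eq:bracket}
\E\int_{\mathcal I_k}g(X_s)ds\lesssim r^{-2}\int_{\mathcal I_k}G(s)ds\lesssim qR^2.
\end{equation}
If $R<1$, then $t<1$ and there is only one interval, so \eqref{eq:bracket} proves the lemma. Assume $R\ge1$. We bound the sixth and the first moments of $S_k$, and then interpolate.

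\emph{Sixth moment.} From any starting point $z$,
$$\E_z\int_0^{\bar t}g(X_s)ds\lesssim r^{-2}\int_0^{\bar t}rs^{-1/2}ds\lesssim R.$$
We expand the cube of $\int_{\mathcal I_k}g(X_s)ds$ over ordered times, use the Markov property twice, and then apply \eqref{eq:bracket}. With the inequalities of Jensen and Burkholder--Davis--Gundy, this gives
$$\E S_k^6\le\E M_{(k)}^6\lesssim\E\Big(\int_{\mathcal I_k}g(X_s)ds\Big)^3\lesssim qR^4.$$

\emph{First moment.} Let $|f|\le1$. Since $f(X_t)=P_tf(X_0)+\int_0^t\nabla P_{t-s}f(X_s)\cdot dW_s$,
$$\E_y[M_{(k)}f(X_t)]=\int_{\mathcal I_k}\int p_s(y,z)\,\nabla\varphi_Q(z)\cdot\nabla P_{t-s}f(z)\,dz\,ds.$$
After an integration by parts, the inner integral also equals
$$-\int\varphi_Q(z)\big[\nabla_zp_s(y,z)\cdot\nabla P_{t-s}f(z)+p_s(y,z)\operatorname{tr}\nabla^2P_{t-s}f(z)\big]dz.$$
Put $u=t-s$ and $\sigma=\bar s\wedge\bar u$. Applying Lemma \ref{l:heat} to both expressions, we bound the inner integral by
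$$Ce^{-ck}\,\bar u^{-1/2}\min(r^{-1},\sigma^{-1/2})\int_Q\gamma_s(y,z)dz.$$
We take for $f$ the sign of $\E_y[M_{(k)}|X_t=\cdot\,]$ and integrate in $\nu(dy)$. Since $\bar s\vee\bar u\ge\bar t/2$, we have $G(s)\bar u^{-1/2}\le\sqrt2\,q\,\sigma^{-1/2}$. Moreover $\sigma$ is one of $s$, $t-s$ and $1$. Therefore
$$\E|S_k|\lesssim qe^{-ck}\Big(1+\int_0^{\bar t}\sigma^{-1/2}\min(r^{-1},\sigma^{-1/2})\,d\sigma\Big)\lesssim qe^{-ck}(1+\log R).$$

By H\"older's inequality,
$$\E S_k^2\le(\E|S_k|)^{4/5}(\E S_k^6)^{1/5}\lesssim qe^{-ck}(1+\log R)^{4/5}R^{4/5}\lesssim qe^{-ck}R^{9/10}.$$
We conclude by summing the $L^2$ norms over $k$.
\end{proof}

\subsection{Proof of Lemma \ref{l:pot}}
\begin{proof}
Assume $x=0$ and put $\rho=|y|$. For $t>1$ the density $p_t$ is bounded, so $P_t(\ell^2)\lesssim1$. The claim then follows from $\ell^2-\ell\ge-1$.

Let $t\le1$, and let $Y=y+\sqrt t\,\mathcal N$ with $\mathcal N$ standard Gaussian in $\R^2$. The drift is bounded, so the Girsanov density $\mathcal E$ with respect to Brownian motion on $[0,t]$ satisfies $\E(\mathcal E-1)^2\lesssim t$. Also $\E\ell(Y)^4\lesssim t^{-1}\int\ell^4\lesssim t^{-1}$. By the Cauchy--Schwarz inequality,
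$$P_t(\ell^2)(y)\le\E[\ell(Y)^2]+C.$$
The mean of $\log|\cdot|$ on the circle of centre $y$ and radius $s$ is $\log(\rho\vee s)$, and $\PP(\sqrt t|\mathcal N|>s)=e^{-s^2/(2t)}$. Hence $\E\log|Y|=\log\rho+D$, where
$$D=\int_\rho^\infty e^{-s^2/(2t)}\frac{ds}s\ge\frac{\log2}2\,e^{-\rho^2/t}.$$
The variance of $\log|Y|$ is bounded uniformly in $y$ and $t$. Indeed, it equals the variance of $\log|z+\mathcal N|$ for $z=y/\sqrt t$. For $|z|\le2$ we have $\E\log^2|z+\mathcal N|\lesssim1$. For $|z|>2$, the variable $\log(|z+\mathcal N|/|z|)$ is bounded on $\{|\mathcal N|\le|z|/2\}$. Its fourth moment is $O(\log^4|z|)$ and the complement of this event has probability $e^{-|z|^2/8}$, so its second moment is bounded.

For a real number $\mu$ and a centred variable $\chi$, we have $\E(\mu+\chi)_+^2\le\E(\mu_++\chi)^2=\mu_+^2+\E\chi^2$. Applied to $-\log|Y|$, this gives
$$\E[\ell(Y)^2]\le(\ell(y)-D)_+^2+C\le\ell(y)^2-\ell(y)\,(D\wedge\ell(y))+C.$$
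If $\ell(y)\ge1$, then $D\wedge\ell(y)\ge ce^{-\rho^2/t}$. If $\ell(y)<1$, the term $c\,\ell(y)e^{-\rho^2/t}$ is absorbed in $C$. The lemma follows.
\end{proof}

\end{document}
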